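\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\rH}{{\rm H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{\overline{\mathfrak{p}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\LBDP}{L_\pp^{\rm BDP}}

\begin{document}

\title[Maximal non-degeneracy at Eisenstein primes]{Maximal non-degeneracy of derived $p$-adic heights at Eisenstein primes}
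\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castella--Hsu--Kundu--Lee--Liu have formulated a $p$-adic Birch--Swinnerton-Dyer conjecture for the Bertolini--Darmon--Prasanna $p$-adic $L$-function of an elliptic curve $E/\Q$ over an imaginary quadratic field $K$. Given the Iwasawa--Greenberg Main Conjecture, they reduce it to the maximal non-degeneracy of the anticyclotomic $p$-adic height. We prove their conjecture in infinite families of higher rank at $p=3$, together with the related conjectures of Mazur, Bertolini--Darmon and Mazur--Rubin. For one explicit curve of Selmer rank three, these conjectures hold for $\gg Y^{5/6}$ fields $K$ with $|D_K|<Y$, and the $p$-adic $L$-function vanishes to order exactly four. In any rank, we treat curves with a $3$-isogeny whose Selmer rank attains an explicit bound: the conjectures hold for a set of fields of positive upper density, provided certain bad primes of the curve avoid a finite set. Finiteness of Tate--Shafarevich groups is not assumed.
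\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The BDP \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}

Fix an elliptic curve $E/\Q$ of conductor $N$ and a prime $p\nmid 2N$. Throughout, $K$ is an imaginary quadratic field of discriminant $D$ such that
\begin{equation}\label{eq:K}
\textrm{all primes dividing $Np$ split in $K$, and $D$ is odd and different from $-3$.}\tag{K}
\end{equation}
Write $p=\pp\ppbar$ in $K$. Let $K_\infty=\bigcup_nK_n$ be the anticyclotomic $\Z_p$-extension of $K$, with $[K_n:K]=p^n$, and let $\gamma$ be a topological generator of $\Gamma={\rm Gal}(K_\infty/K)$. Put $\Lambda=\Z_p[[\Gamma]]$ and $J=(\gamma-1)$.

We write $\LBDP\in\Lambda^{\rm ur}=\Lambda\widehat\otimes\widehat{\Z}_p^{\rm ur}$ for the square of the $p$-adic $L$-function of \cite{BDP}. Its value at the trivial character is a non-zero multiple of the squared logarithm of a Heegner point, so it vanishes there in higher rank. This paper is about the order of that zero.

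\subsection{The conjectures}

Let $\check{S}_p(E/K)=\varprojlim_k\Sel_{p^k}(E/K)$, let $r^\pm$ be the ranks of its eigenspaces for complex conjugation, and put $r=r^++r^-$. Thus $r^+$ is the corank of $\Sel_{p^\infty}(E/\Q)$. Consider the conditions
\begin{align}
&E(K)[p]=0,\tag{h0}\label{eq:h0}\\
&\textrm{$\check{S}_p(E/K)\to E(K_v)\otimes\Z_p$ has infinite image for $v=\pp,\ppbar$.}\tag{h1}\label{eq:h1}
\end{align}

\begin{conj}[{Castella--Hsu--Kundu--Lee--Liu \cite[Conj.~1.1]{CHKLL}}]\label{conj:BSD}
Suppose that \eqref{eq:h0} and \eqref{eq:h1} hold.
\begin{itemize}
\item[(i)] The leading coefficient of $\LBDP$ at the trivial character is a unit multiple of
\[
\biggl(\frac{1-a_p(E)+p}{p}\biggr)^2\cdot\log_\pp(s_\pp)^2\cdot{\rm Reg}_{\pp,{\rm der}}\cdot\#\bigl(\Sel_{p^\infty}(E/K)_{/{\rm div}}\bigr)\cdot\prod_{\ell\mid N}c_\ell^2.
\]
\item[(ii)] ${\rm ord}_J\LBDP=2(\max\{r^+,r^-\}-1)$.
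\end{itemize}
\end{conj}

Here $\log_\pp(s_\pp)$ generates the image of $\check{S}_p(E/K)$ under the formal logarithm at $\pp$, the $c_\ell$ are the Tamagawa numbers, and ${\rm Reg}_{\pp,{\rm der}}$ is the regulator of the derived $p$-adic heights defined in \cite[\S3]{CHKLL}.

For ordinary $p$ there is an older conjecture on the usual Selmer group. The derived heights of Bertolini--Darmon \cite{BD} and Howard \cite{howard} define a filtration
\[
\check{S}_p(E/K)\otimes\Q_p=S_p^{(1)}\supset S_p^{(2)}\supset S_p^{(3)}\supset\cdots,
\]
in which $S_p^{(i+1)}$ is the null space of the $i$-th derived height on $S_p^{(i)}$. The intersection of the $S_p^{(i)}$ is the line spanned by the universal norms.

\begin{conj}\label{conj:MBD}
Suppose that $p$ is ordinary for $E$.
\begin{itemize}
\item[(i)] {\rm (Mazur, Bertolini--Darmon; see \cite[Conj.~4.4]{howard})} We have $\dim S_p^{(2)}=|r^+-r^-|$ and $\dim S_p^{(3)}=1$.
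\item[(ii)] {\rm (Sign conjecture; see \cite{MR})} The universal norms lie in the larger eigenspace.
\end{itemize}
\end{conj}

In both conjectures the difficulty is to bound the degeneracy from above, which amounts to showing that certain $p$-adic regulators do not vanish.

\subsection{Main results}

Suppose that $p$ is an Eisenstein prime, so that $E[p]^{\rm ss}=\F_p(\phi)\oplus\F_p(\psi)$ with $\phi\psi=\omega$, the mod $p$ cyclotomic character. Then $p$ is ordinary. For $\ell\mid N$ put
\[
m_\ell=\begin{cases}
1&\textrm{if $E$ has split multiplicative reduction at $\ell$,}\\
0&\textrm{if $E$ has non-split multiplicative reduction at $\ell$,}\\
\#\{\theta\in\{\phi,\psi\}:\theta|_{G_{\Q_\ell}}=1\}&\textrm{if $E$ has additive reduction at $\ell$,}
\end{cases}
\]
and set
\[
m(E)=\sum_{\ell\mid N}m_\ell,\qquad S(E)=\{\ell\mid N:m_\ell>0\}.
\]
For $\theta\in\{\phi,\psi\}$, let $R(K,\theta)\subset\rH^1(K,\F_p(\theta))$ be the group of classes that are unramified outside $p$ and trivial at $\ppbar$. Our first result is a criterion.

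\begin{thm}\label{thm:A}
Let $p$ be an Eisenstein prime with $a_p(E)\not\equiv1\pmod p$, and let $K$ satisfy \eqref{eq:K}. Assume that:
\begin{itemize}
\item[(a)] $R(K,\phi)=R(K,\psi)=0$;
\item[(b)] no prime of $K$ above $S(E)$ splits in $K_1/K$;
\item[(c)] $\max\{r^+,r^-\}\geq m(E)+1$.
\end{itemize}
Then equality holds in {\rm (c)}, conditions \eqref{eq:h0} and \eqref{eq:h1} hold, and
\[
\LBDP\in(\gamma-1)^{2m(E)}\cdot(\Lambda^{\rm ur})^\times.
\]
Conjectures~\ref{conj:BSD} and \ref{conj:MBD} are true for $(E,K,p)$, and $\Sel_{p^\infty}(E/K_n)$ has corank $p^n+r-1$ for every $n\geq0$.
\end{thm}

Condition (c) can be imposed on $E$ alone, but (a) and (b) are not congruence conditions on $D$. For $p=3$ we can nevertheless satisfy them together for many $K$.

\begin{defn}
A real quadratic discriminant $d$ is \emph{admissible} if it is fundamental, $d\equiv2\pmod3$, and the class number of $\Q(\sqrt{-3d})$ is prime to $3$. Let $\phi_d$ be its quadratic character. An elliptic curve $E/\Q$ is \emph{extremal of type $d$} if it has good reduction at $3$,
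\[
E[3]^{\rm ss}\simeq\F_3(\phi_d)\oplus\F_3(\phi_d\omega),\qquad\textrm{and}\qquad{\rm corank}_{\Z_3}\Sel_{3^\infty}(E/\Q)\geq m(E)+1.
\]
A field $K$ is \emph{good} for such a curve if $(E,K,3)$ satisfies all the hypotheses of Theorem~\ref{thm:A}.
\end{defn}

In particular, both conjectures hold at $p=3$ over every good field.

\begin{thm}\label{thm:B}
Let $d$ be admissible. Let $E_1,\dots,E_k$ be extremal of type $d$, with conductors $N_i$, and suppose that the sets $S(E_i)$ are pairwise disjoint. Put
\[
\beta=\prod_{i=1}^k\Bigl(1-(2/3)^{\#S(E_i)}\Bigr).
\]
Let $\cF(Y)$ be the set of imaginary quadratic fields with $|D|<Y$ in which all primes dividing $6dN_1\cdots N_k$ split. There is $c>0$ such that, for all large $Y$, at least
\[
\frac{1-3\beta}{2}\cdot\#\cF(Y)+cY^{5/6}
\]
fields in $\cF(Y)$ are good for at least one of the $E_i$.
\end{thm}

\begin{cor}\label{cor:C}
Let $d$ be admissible.
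\begin{itemize}
\item[(i)] If $E$ is extremal of type $d$ and $\#S(E)\leq1$, then $\gg Y^{5/6}$ fields with $|D|<Y$ are good for $E$.
\item[(ii)] For every $s\geq1$ there is a set $P_{d,s}$ of at most $s(3/2)^s\log3$ primes with the following property. If $E$ is extremal of type $d$, $\#S(E)\leq s$ and $S(E)\cap P_{d,s}=\emptyset$, then the fields that are good for $E$ have positive upper density.
\end{itemize}
\end{cor}

\begin{cor}\label{cor:D}
The curves
\[
E_1:\ y^2=4x^3+53(7x+56)^2,\qquad E_2:\ y^2=4x^3+53(7x+2288)^2
\]
have $3^\infty$-Selmer corank three over $\Q$. For $\gg Y^{5/6}$ fields $K$ with $|D|<Y$, Conjectures~\ref{conj:BSD} and \ref{conj:MBD} hold for $(E_1,K,3)$, with ${\rm ord}_J\LBDP=4$. For large $Y$, the same conclusion holds for at least one of $E_1,E_2$ over at least $2/9$ of the fields in $\cF(Y)$.
\end{cor}

These results fall well short of the conjectures in general. The infinite families are obtained only for $p=3$ and for extremal curves, and the set $P_{d,s}$ is not effective. We do not know whether there are infinitely many extremal curves of Selmer corank at least three.

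\subsection{Relation to prior work}

A version of Conjecture~\ref{conj:BSD} for ordinary $p$ is due to Agboola--Castella \cite{AC}. The main theorem of \cite{CHKLL} shows that the Main Conjecture implies part (i) and the inequality $\geq$ in part (ii). At the Eisenstein primes considered here, the Main Conjecture is a theorem of Castella--Grossi--Lee--Skinner and Castella--Grossi--Skinner \cite{CGLS,CGS}. Our contribution is the opposite inequality, in infinite families.

Non-vanishing theorems for $p$-adic heights, such as those of Bertrand \cite{bertrand} and Burungale--Disegni \cite{BuDi}, concern the CM case and give non-degeneracy only in rank one. In higher rank, the published evidence known to us consists of computations for individual triples $(E,K,p)$. See \cite{shadow} for the first height, and \cite{CH} for the second derived height in the definite setting.

The bound behind Theorem~\ref{thm:A} uses the method of Greenberg--Vatsal \cite{GV}. It is a weak form of the formula for the anticyclotomic $\lambda$-invariant in \cite{CGLS}, and we include a short direct proof. Vatsal \cite{vatsal} and Kriz--Li \cite{KL} combined Eisenstein congruences modulo $3$ with the Davenport--Heilbronn theorem \cite{DH} to show that Heegner points are often non-torsion. That corresponds to order of vanishing zero, where condition (b) does not arise.

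\subsection{Method of proof}

We never evaluate a height. Under (a) and (b), the $\lambda$-invariant of the Selmer group attached to $\LBDP$ is at most $2m(E)$. Under (c), the degeneracy forced by complex conjugation already accounts for $2m(E)$ zeros at the trivial character, so there is no room for any other.

For $p=3$, a failure of (a) produces a cubic field with resolvent $\Q(\sqrt{dD})$. A failure of (b) produces a cubic field with resolvent $K$ in which some prime of $S(E)$ splits completely. We count both kinds. For a single curve with $\#S(E)=1$, each count is asymptotic to exactly half the number of fields $K$, so the main terms prove nothing. However, the secondary term in the count of cubic fields, established by Bhargava--Shankar--Tsimerman \cite{BST} and Taniguchi--Thorne \cite{TT}, is negative. It leaves $\gg Y^{5/6}$ fields for which neither failure occurs.

\subsection{Outline of the paper}

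Section~\ref{sec:Sel} bounds the $\lambda$-invariant. Section~\ref{sec:ht} relates it to derived heights and proves Theorem~\ref{thm:A}. Section~\ref{sec:cubic} contains the proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}, and Section~\ref{sec:ex} treats the two explicit curves.

\section{Selmer groups}\label{sec:Sel}

Let $W=E[p^\infty]$, and let $V$ be the rational Tate module. For $K\subset F\subset K_\infty$, let $\mathcal{G}_F$ be the Galois group of the maximal extension of $F$ unramified outside $Np$. The Selmer group attached to $\LBDP$ is
\[
\Sel_{\ppbar}(K_\infty,W)=\ker\biggl\{\rH^1(\mathcal{G}_{K_\infty},W)\to\prod_{\eta\mid N\ppbar}\rH^1(K_{\infty,\eta},W)\biggr\}
\]
(see \cite[\S\S2--3]{CHKLL}). Let $X$ be its Pontryagin dual. When $X$ is $\Lambda$-torsion, put $\varrho_{\rm alg}={\rm ord}_J\,{\rm char}_\Lambda(X)$. We use two known theorems.

\begin{thm}[{\cite[Thm.~1.5(i)]{CHKLL}}]\label{thm:lead}
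Under \eqref{eq:h0} and \eqref{eq:h1}, the formula of Conjecture~\ref{conj:BSD}(i) holds with a generator of ${\rm char}_\Lambda(X)$ in place of $\LBDP$.
\end{thm}

\begin{thm}[\cite{CGLS,CGS}]\label{thm:IMC}
Let $p$ be an Eisenstein prime with $\phi|_{G_{\Q_p}}\neq1,\omega$, and let $K$ satisfy \eqref{eq:K}. Then $X$ is $\Lambda$-torsion and ${\rm char}_\Lambda(X)\Lambda^{\rm ur}=(\LBDP)$.
\end{thm}

This is \cite[Thm.~4.2.2]{CGLS}, whose additional hypothesis on the Selmer corank is removed in \cite{CGS}.

For the rest of this section, $p$ is an Eisenstein prime with $a_p(E)\not\equiv1\pmod p$. One of $\phi,\psi$ is ramified at $p$, and the other sends Frobenius to $a_p(E)$. Hence neither is trivial on $G_{\Q_p}$, and Theorem~\ref{thm:IMC} applies. Since $K_{\ppbar}=\Q_p$ and $\Gamma$ is pro-$p$, it also follows that
\begin{equation}\label{eq:H0}
\rH^0(K_{\infty,\eta},M)=0\quad\textrm{for $\eta\mid\ppbar$ and $M\in\{\F_p(\phi),\F_p(\psi),E[p],W\}$.}
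\end{equation}
In particular $\rH^0(K_\infty,M)=0$, and \eqref{eq:h0} holds.

A prime $\ell\mid N$ splits in $K$, so it is finitely decomposed in $K_\infty$ \cite{brink}. Let $2n_\ell$ be the number of primes of $K_\infty$ above $\ell$. The completion at each of them is the unramified $\Z_p$-extension $\Q_{\ell,\infty}$ of $\Q_\ell$. We have $n_\ell=1$ if the primes of $K$ above $\ell$ do not split in $K_1$. Write $h_\ell(M)=\dim\rH^0(\Q_{\ell,\infty},M)$.

\begin{lem}\label{lem:m}
For every $\ell\mid N$ we have $m_\ell=h_\ell(\F_p(\phi))+h_\ell(\F_p(\psi))-h_\ell(V)$.
\end{lem}

\begin{proof}
A character of order prime to $p$ is trivial over $\Q_{\ell,\infty}$ if and only if it is trivial over $\Q_\ell$. For additive reduction $V^{I_\ell}=0$, and the claim is the definition of $m_\ell$.

For multiplicative reduction, let $\mu$ be the unramified character sending Frobenius to $a_\ell(E)=\pm1$. Locally $\{\phi,\psi\}=\{\mu,\mu\omega\}$, and $V^{I_\ell}=\Q_p(\mu)(1)$. Over $\Q_{\ell,\infty}$ the action on this line factors through a group of order prime to $p$, so it is trivial exactly when its reduction $\mu\omega$ is trivial. The right-hand side is therefore $h_\ell(\F_p(\mu))=m_\ell$.
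\end{proof}

For a finite $\mathcal{G}_K$-module $M$, let $R_\infty(M)\subset\rH^1(\mathcal{G}_{K_\infty},M)$ be the group of classes that vanish at every $\eta\mid N\ppbar$.

\begin{lem}\label{lem:descent}
If $\theta\in\{\phi,\psi\}$ and $R(K,\theta)=0$, then $R_\infty(\F_p(\theta))=0$.
\end{lem}

\begin{proof}
As $\Gamma$ is pro-$p$, it suffices to show that every $\Gamma$-invariant class in $R_\infty(\F_p(\theta))$ is zero. By \eqref{eq:H0} and inflation--restriction, such a class is the restriction of some $z\in\rH^1(\mathcal{G}_K,\F_p(\theta))$, and $z$ vanishes at $\ppbar$. At a prime dividing $N$, the class $z$ dies in an unramified extension, so it is unramified. Thus $z\in R(K,\theta)=0$.
\end{proof}

\begin{prop}\label{prop:lambda}
If $R(K,\phi)=R(K,\psi)=0$, then
\[
\dim_{\F_p}X/pX\leq2\sum_{\ell\mid N}n_\ell m_\ell.
\]
Hence ${\rm char}_\Lambda(X)$ is generated by a distinguished polynomial of degree at most $2\sum_\ell n_\ell m_\ell$.
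\end{prop}

\begin{proof}
By \eqref{eq:H0} we have $\rH^1(\mathcal{G}_{K_\infty},E[p])\simeq\rH^1(\mathcal{G}_{K_\infty},W)[p]$. This identifies $\Sel_{\ppbar}(K_\infty,W)[p]$ with the group of classes whose restriction at each $\eta\mid N\ppbar$ lies in
\[
\rH^0(K_{\infty,\eta},W)/p\subset\rH^1(K_{\infty,\eta},E[p]).
\]
This subspace is zero for $\eta\mid\ppbar$, and has dimension $h_\ell(E[p])-h_\ell(V)$ for $\eta\mid\ell\mid N$. Therefore
\begin{equation}\label{eq:bound1}
\dim X/pX\leq\dim R_\infty(E[p])+2\sum_{\ell\mid N}n_\ell\bigl(h_\ell(E[p])-h_\ell(V)\bigr).
\end{equation}

Choose an exact sequence $0\to A\to E[p]\to B\to0$ with $\{A,B\}=\{\F_p(\phi),\F_p(\psi)\}$. By Lemma~\ref{lem:descent}, $R_\infty(A)=R_\infty(B)=0$. A class in $R_\infty(E[p])$ thus maps to zero in $\rH^1(\mathcal{G}_{K_\infty},B)$, and by \eqref{eq:H0} it comes from a unique class $z\in\rH^1(\mathcal{G}_{K_\infty},A)$. At each $\eta\mid N\ppbar$, the restriction of $z$ lies in the image of
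\[
\rH^0(K_{\infty,\eta},B)\to\rH^1(K_{\infty,\eta},A).
\]
This image is zero for $\eta\mid\ppbar$, and has dimension $h_\ell(A)+h_\ell(B)-h_\ell(E[p])$ for $\eta\mid\ell\mid N$. Since $R_\infty(A)=0$, these restrictions determine $z$. Hence
\begin{equation}\label{eq:bound2}
\dim R_\infty(E[p])\leq2\sum_{\ell\mid N}n_\ell\bigl(h_\ell(A)+h_\ell(B)-h_\ell(E[p])\bigr).
\end{equation}
The inequality follows from \eqref{eq:bound1}, \eqref{eq:bound2} and Lemma~\ref{lem:m}. By Nakayama's lemma $X$ is then generated over $\Z_p$ by at most $2\sum_\ell n_\ell m_\ell$ elements, which gives the last assertion.
\end{proof}

\section{Derived heights and the proof of Theorem~\ref{thm:A}}\label{sec:ht}

\subsection{Comparison with the usual Selmer group}

In this subsection and the next, we assume only that $p$ is ordinary, that $K$ satisfies \eqref{eq:K}, and that $X$ is $\Lambda$-torsion. Put
\[
\cX=\Sel_{p^\infty}(E/K_\infty)^\vee,\qquad\cL_n=\bigoplus_{w\mid\ppbar}E(K_{n,w})\otimes\Q_p/\Z_p,\qquad\cL=\varinjlim_n\cL_n.
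\]
The module $\cX$ has positive $\Lambda$-rank, by the non-triviality of Heegner points in the tower \cite{cornut}. The next lemma is a simple form of a standard comparison; see for instance \cite[\S4.2]{CGLS}.

\begin{lem}\label{lem:compare}
The module $\cX$ has $\Lambda$-rank one. Let $\PP$ be a height one prime of $\Lambda$ containing $\gamma^{p^n}-1$ for some $n\geq0$. Then the image of $(\cL^\vee)_\PP\to\cX_\PP$ is generated by one element $x$, and
\[
{\rm length}\,(\cX_\PP)_{\rm tors}+{\rm length}\,\frac{\cX_\PP}{(\cX_\PP)_{\rm tors}+\Lambda_\PP x}\leq{\rm length}\,X_\PP.
\]
\end{lem}

\begin{proof}
Let $\Gamma_n={\rm Gal}(K_\infty/K_n)$. We first note that $\cL_n\to\cL^{\Gamma_n}$ has finite cokernel. Indeed, for $\eta\mid w\mid\ppbar$, restriction maps $\rH^1(K_{n,w},W)$ onto the invariants in $\rH^1(K_{\infty,\eta},W)$. Moreover, the kernel of
\[
\rH^1(K_{n,w},E)[p^\infty]\to\rH^1(K_{\infty,\eta},E)[p^\infty]
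\]
is finite, because the reduction is good ordinary (\cite{mazur}; see also \cite[\S3]{greenberg}).

By the formal logarithm and the normal basis theorem, $\cL_n^\vee\otimes\Q_p$ is free of rank one over the semisimple algebra $\Q_p[\Gamma/\Gamma_n]$. Hence its submodule $(\cL^\vee)_{\Gamma_n}\otimes\Q_p$ is cyclic. By Nakayama's lemma, $(\cL^\vee)_\PP$ is cyclic over the discrete valuation ring $\Lambda_\PP$. This gives $x$.

Classes in $\Sel_{p^\infty}(E/K_\infty)$ are locally trivial away from $p$. So the kernel of $\Sel_{p^\infty}(E/K_\infty)\to\cL$ lies in $\Sel_{\ppbar}(K_\infty,W)$. Dually, $\cX_\PP/\Lambda_\PP x$ is a quotient of $X_\PP$, and therefore has finite length. It follows that $\cX$ has rank exactly one and that $x$ is not torsion. Thus $(\cX_\PP)_{\rm tors}$ injects into $\cX_\PP/\Lambda_\PP x$, which proves the inequality.
\end{proof}

\subsection{The case of minimal order of vanishing}

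\begin{prop}\label{prop:minimal}
We have $\varrho_{\rm alg}\geq2(\max\{r^+,r^-\}-1)$. If equality holds, then \eqref{eq:h1} and Conjecture~\ref{conj:MBD} are true.
\end{prop}

\begin{proof}
Write $\cX_J\simeq\Lambda_J\oplus\bigoplus_{i\geq1}(\Lambda_J/J^i)^{e_i}$. By \cite[Cor.~4.3]{howard},
\[
\dim S_p^{(j)}=1+\sum_{i\geq j}e_i\qquad(j\geq1).
\]
Complex conjugation changes the sign of the first height pairing \cite[Rem.~1.12]{howard}, so both eigenspaces are isotropic. Let $t\leq\min\{r^+,r^-\}$ be the rank of the pairing between them. The eigenspaces of $S_p^{(2)}$ have dimensions $r^\pm-t$, so $\dim S_p^{(2)}\geq|r^+-r^-|$. Together with Lemma~\ref{lem:compare}, this gives
\begin{equation}\label{eq:chain}
\varrho_{\rm alg}\geq\sum_{i\geq1}ie_i\geq(r-1)+(\dim S_p^{(2)}-1)\geq2(\max\{r^+,r^-\}-1).
\end{equation}

Suppose that the two ends of \eqref{eq:chain} are equal. Equality in the middle step gives $e_i=0$ for $i\geq3$, so $\dim S_p^{(3)}=1$. Equality in the last step gives $t=\min\{r^+,r^-\}$. Hence $S_p^{(2)}$ has dimension $|r^+-r^-|$ and lies in the larger eigenspace. As it contains the universal norms, Conjecture~\ref{conj:MBD} follows.

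Equality in the first step means that the element $x$ of Lemma~\ref{lem:compare} generates $\cX_J$ modulo torsion. In particular $x\notin J\cX_J$. Dually, $\Sel_{p^\infty}(E/K_\infty)^\Gamma\to\cL^\Gamma$ has infinite image. By Mazur's control theorem \cite{mazur}, so does $\Sel_{p^\infty}(E/K)\to\cL_0$. This is \eqref{eq:h1} at $\ppbar$, and complex conjugation gives it at $\pp$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Put $m=m(E)$. We have seen that \eqref{eq:h0} holds. By (b), $n_\ell=1$ whenever $m_\ell>0$. By (a) and Proposition~\ref{prop:lambda}, the ideal ${\rm char}_\Lambda(X)$ is generated by a distinguished polynomial $f$ of degree at most $2m$. Proposition~\ref{prop:minimal} and (c) now give
\[
2m\geq\deg f\geq\varrho_{\rm alg}\geq2(\max\{r^+,r^-\}-1)\geq2m.
\]
So all these numbers are equal, and ${\rm char}_\Lambda(X)=J^{2m}$.

Proposition~\ref{prop:minimal} yields \eqref{eq:h1} and Conjecture~\ref{conj:MBD}. By Theorem~\ref{thm:IMC}, $\LBDP$ is a unit multiple of $(\gamma-1)^{2m}$. This proves Conjecture~\ref{conj:BSD}(ii), and Theorem~\ref{thm:lead} gives Conjecture~\ref{conj:BSD}(i).

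Finally, let $\PP\neq J$ be a height one prime containing $\gamma^{p^n}-1$. Then $X_\PP=0$, so $\cX_\PP$ is free of rank one by Lemma~\ref{lem:compare}. By the control theorem, every non-trivial character of ${\rm Gal}(K_n/K)$ contributes exactly one to the corank of $\Sel_{p^\infty}(E/K_n)$. The trivial character contributes $r$. \qed

\section{Cubic fields and the proof of Theorem~\ref{thm:B}}\label{sec:cubic}

From now on $p=3$. Let $d$ be admissible, and put $\phi=\phi_d$ and $\psi=\phi\omega$. An extremal curve $E$ of type $d$ has $a_3(E)\equiv\phi(3)=-1\pmod3$, and satisfies (c) for every $K$. So only (a) and (b) are at issue.

\subsection{Step 1: The residual Selmer groups}

\begin{lem}\label{lem:class}
Suppose that $3$ splits in $K$ and that the class number of $\Q(\sqrt{dD})$ is prime to $3$. Then $R(K,\phi)=R(K,\psi)=0$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the quadratic character of $K$. For $\theta\in\{\phi,\psi,\phi\epsilon,\psi\epsilon\}$, let $H(\theta)\subset\rH^1(\Q,\F_3(\theta))$ be the group of classes unramified outside $3$. Let $H_0(\theta)\subset H(\theta)$ consist of those that are trivial at $3$.

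A non-zero class in $H_0(\theta)$ defines an unramified cyclic cubic extension of the quadratic field cut out by $\theta$. The odd characters $\psi$ and $\phi\epsilon$ cut out $\Q(\sqrt{-3d})$ and $\Q(\sqrt{dD})$. Hence
\[
H_0(\psi)=H_0(\phi\epsilon)=0.
\]
None of the four characters restricts to $1$ or $\omega$ on $G_{\Q_3}$, so $\dim\rH^1(\Q_3,\F_3(\theta))=1$. For even $\theta$, the Greenberg--Wiles formula \cite[Thm.~8.7.9]{NSW} therefore reads
\[
\dim H(\theta)-\dim H_0(\theta\omega)=\dim\rH^1(\Q_3,\F_3(\theta))-\dim\rH^0(\mathbf{R},\F_3(\theta))=0.
\]
It follows that $H(\phi)=H(\psi\epsilon)=0$.

Now let $\theta\in\{\phi,\psi\}$ and $z\in R(K,\theta)$. Since $[K:\Q]$ is prime to $3$, the class $z$ is the sum of the restrictions of a class in $H(\theta)$ and a class in $H(\theta\epsilon)$. The summand belonging to the even character is zero. As $z$ vanishes over $K_{\ppbar}=\Q_3$, the other summand is trivial at $3$. It thus lies in $H_0(\psi)$ or $H_0(\phi\epsilon)$, and is zero as well.
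\end{proof}

\subsection{Step 2: Counting cubic fields}

For a set $\mathcal{A}$ of isomorphism classes of \'etale cubic $\Q_q$-algebras, put
\[
M(\mathcal{A})=\sum_{A\in\mathcal{A}}\frac{1}{{\rm Disc}_q(A)\cdot\#{\rm Aut}(A)},
\]
where ${\rm Disc}_q(A)$ is the discriminant of $A$, written as a power of $q$. The following is a special case of \cite[Thm.~7]{BST}; see also \cite{TT}.

\begin{thm}[Bhargava--Shankar--Tsimerman]\label{thm:BST}
Let $\Sigma$ be a finite set of primes. For each $q\in\Sigma$, let $\mathcal{A}_q$ be a non-empty set of \'etale cubic $\Q_q$-algebras. Consider the complex cubic fields $F$ such that $F\otimes\Q_q\in\mathcal{A}_q$ for $q\in\Sigma$ and no prime outside $\Sigma$ is totally ramified in $F$. Up to isomorphism, the number of these with $|{\rm Disc}\,F|<Y$ is
\[
\frac{3}{2\pi^2}\prod_{q\in\Sigma}\frac{q\,M(\mathcal{A}_q)}{q+1}\cdot Y-c\,Y^{5/6}+o(Y^{5/6}),
\]
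where $c>0$ depends on the $\mathcal{A}_q$.
\end{thm}

The sign of the second term can be read off from the formula in \emph{loc.\,cit.}: its coefficient is $\zeta(2/3)<0$ times a convergent product of positive factors.

Let $\Sigma$ be the set of primes dividing $6dN_1\cdots N_k$. The standard count of square-free integers in arithmetic progressions gives
\begin{equation}\label{eq:F}
\#\cF(Y)=\delta Y+O(Y^{1/2}),\qquad\delta=\frac{3}{\pi^2}\prod_{q\in\Sigma}\frac{q}{2(q+1)}.
\end{equation}
Note that if $M(\mathcal{A}_q)=1/2$ for all $q\in\Sigma$, then the main term in Theorem~\ref{thm:BST} is $\delta Y/2$.

\begin{lem}\label{lem:A}
There is $c_1>0$ such that the number of $K\in\cF(Y)$ for which $3$ divides the class number of $\Q(\sqrt{dD})$ is at most $\frac12\delta Y-c_1Y^{5/6}+o(Y^{5/6})$.
\end{lem}

\begin{proof}
For $K\in\cF(Y)$ the integers $d$ and $D$ are coprime, so $dD$ is a fundamental discriminant. Suppose that $3$ divides its class number. By class field theory there is a complex cubic field $F$ of discriminant $dD$ in which no prime is totally ramified. This field determines $K$, and $|{\rm Disc}\,F|<dY$.

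For $q\in\Sigma$, the quadratic resolvent of $F\otimes\Q_q$ is $k_q=\Q(\sqrt d)\otimes\Q_q$. Let $\mathcal{A}_q$ be the set of cubic algebras with this resolvent that are not totally ramified. If $k_q$ is a field, then $\mathcal{A}_q=\{\Q_q\times k_q\}$. Otherwise $\mathcal{A}_q$ consists of $\Q_q^3$, of mass $1/6$, and the unramified cubic field, of mass $1/3$. In both cases $M(\mathcal{A}_q)=1/(2d_q)$, where $d_q$ is the $q$-part of $d$. Since $\prod_{q\in\Sigma}d_q=d$, the lemma follows from Theorem~\ref{thm:BST} with $dY$ in place of $Y$.
\end{proof}

\begin{lem}\label{lem:B}
Consider the fields $K\in\cF(Y)$ such that, for every $i$, some prime of $K$ above $S(E_i)$ splits in $K_1$. Their number is at most $\frac32\beta\delta Y+o(Y^{5/6})$.
\end{lem}

\begin{proof}
The extension $K_1/\Q$ has Galois group $S_3$. Let $F$ be one of its cubic subfields. Then $F$ is complex with quadratic resolvent $K$, so it determines $K$. Since $K_1/K$ is unramified outside $3$, no prime other than $3$ is totally ramified in $F$.

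Every $q\in\Sigma$ splits in $K$, so $F\otimes\Q_q$ is either $\Q_q^3$ or a cyclic cubic field. The first case occurs exactly when the primes above $q$ split in $K_1/K$. For $q\neq3$ the cyclic field is unramified, and the two cases have masses $1/6$ and $1/3$. The sets $S(E_i)$ are disjoint subsets of $\Sigma\setminus\{3\}$. So the splitting patterns on $\Sigma\setminus\{3\}$ in which every $S(E_i)$ contains a totally split prime have total mass $\beta\cdot2^{1-\#\Sigma}$.

There are two possibilities at $3$.
\begin{itemize}
\item If $3$ is unramified in $F$, then $|{\rm Disc}\,F|=|D|<Y$, and the mass at $3$ is $1/2$. Summed over the patterns above, the main terms in Theorem~\ref{thm:BST} give $\beta\delta Y/2$.
\item Otherwise $F\otimes\Q_3$ is one of the three ramified cyclic cubic extensions of $\Q_3$. Each has discriminant $81$ and three automorphisms. So $|{\rm Disc}\,F|=81|D|<81Y$, the mass at $3$ is $1/81$, and the main terms give $\beta\delta Y$.
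\end{itemize}
Only finitely many local specifications occur, and each has a negative secondary term. The bound follows.
\end{proof}

\subsection{Step 3: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The primes $2$ and $3$ split in every $K\in\cF(Y)$, so \eqref{eq:K} holds for each $E_i$. Suppose that $K$ is counted by neither Lemma~\ref{lem:A} nor Lemma~\ref{lem:B}. Then (a) holds by Lemma~\ref{lem:class}, and (b) holds for some $E_i$. So $K$ is good for that curve. By \eqref{eq:F}, the number of such fields is at least
\[
\#\cF(Y)-\frac{1+3\beta}{2}\,\delta Y+c_1Y^{5/6}+o(Y^{5/6})=\frac{1-3\beta}{2}\,\#\cF(Y)+c_1Y^{5/6}+o(Y^{5/6}).
\]
Take $c=c_1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For (i), apply Theorem~\ref{thm:B} with $k=1$, so that $\beta\leq1/3$.

For (ii), call a curve $E$ \emph{exceptional} if it is extremal of type $d$, $\#S(E)\leq s$, and its good fields have density zero. By Theorem~\ref{thm:B}, an exceptional curve has $S(E)\neq\emptyset$. If $E_1,\dots,E_k$ are exceptional and the $S(E_i)$ are pairwise disjoint, then Theorem~\ref{thm:B} forces
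\[
\tfrac13\leq\beta\leq\bigl(1-(2/3)^s\bigr)^k\leq\exp\bigl(-k(2/3)^s\bigr).
\]
Hence $k\leq(3/2)^s\log3$. Choose such a family, possibly empty, with $k$ maximal, and let $P_{d,s}$ be the union of the $S(E_i)$. By maximality, $S(E)$ meets $P_{d,s}$ for every exceptional $E$.
\end{proof}

\section{Two curves of Selmer rank three}\label{sec:ex}

We prove Corollary~\ref{cor:D}. The field $\Q(\sqrt{-159})$ has class number $10$, so $d=53$ is admissible. For integers $a,b$ consider
\[
E_{a,b}:\ y^2=4x^3+53(ax+b)^2.
\]
The integral model $y^2+(ax+b)y=x^3+13(ax+b)^2$ has invariants
\[
\Delta=53^2b^3(53a^3-27b),\qquad c_4=53a(53a^3-24b).
\]
The points $(0,\pm b\sqrt{53})$ have order $3$, so $E_{a,b}[3]^{\rm ss}\simeq\F_3(\phi_{53})\oplus\F_3(\phi_{53}\omega)$.

Let $q\mid\Delta$ be a prime not dividing $3\cdot53\,a$. The reduction at $q$ is multiplicative. If $q\mid b$, the node is at the origin, and the reduction is split exactly when $q$ splits in $\Q(\sqrt{53})$. If $q\mid53a^3-27b$ and $q$ is odd, then, with $A=53a^2$,
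\[
4x^3+53(ax+b)^2\equiv4(x+A/9)^2(x+A/36)\pmod q.
\]
The tangent slopes at the node then have square $-A/3$, so the reduction is split exactly when $q$ splits in $\Q(\sqrt{-159})$.

To bound ranks from below we use the homomorphism of $3$-isogeny descent \cite[\S8.4]{cohen}:
\[
\kappa:E_{a,b}(\Q)\to\Q(\sqrt{53})^\times/\Q(\sqrt{53})^{\times3},\qquad(x,y)\mapsto\tfrac12\bigl(y+(ax+b)\sqrt{53}\bigr).
\]
Since $E_{a,b}(\Q)[3]=0$, two points with independent images are linearly independent. Local root numbers are taken from \cite{rohrlich}.

\subsection{The curve \texorpdfstring{$E_1=E_{7,56}$}{E1}}

Here $\Delta=2^9\cdot7^4\cdot53^2\cdot2381$, and $2381$ is prime. The prime $2$ is inert in $\Q(\sqrt{53})$, and
\[
\Bigl(\frac{-159}{2381}\Bigr)=\Bigl(\frac23\Bigr)\Bigl(\frac{49}{53}\Bigr)=-1.
\]
So the reduction at $2$ and at $2381$ is non-split. At $7$ it is additive of type IV, and $7$ splits in both $\Q(\sqrt{53})$ and $\Q(\sqrt{-159})$. At $53$ it is additive of type II, and both characters are ramified. Thus
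\[
S(E_1)=\{7\},\qquad m(E_1)=2.
\]
The local root numbers at $7$ and $53$ are $(\frac{-3}{7})=1$ and $(\frac{-1}{53})=1$. Hence the global root number is $-1$.

The points $(-7,35)$ and $(11,971)$ lie on $E_1$. Their images under $\kappa$ are
\[
7\cdot\frac{5+\sqrt{53}}{2}\qquad\textrm{and}\qquad\frac{971+133\sqrt{53}}{2}=\frac{7+\sqrt{53}}{2}\cdot\biggl(\frac{3+\sqrt{53}}{2}\biggr)^3.
\]
The first has valuations $2$ and $1$ at the two primes above $7$. The second is the class of the fundamental unit. They are independent, so $E_1(\Q)$ has rank at least two.

\subsection{The curve \texorpdfstring{$E_2=E_{7,2288}$}{E2}}

Here $\Delta=-2^{12}\cdot11^3\cdot13^3\cdot53^2\cdot43597$, and $43597$ is prime. The primes $2$ and $53$ behave as for $E_1$. The primes $11$ and $13$ split in $\Q(\sqrt{53})$, while
\[
\Bigl(\frac{-159}{43597}\Bigr)=\Bigl(\frac13\Bigr)\Bigl(\frac{31}{53}\Bigr)=-1.
\]
So the primes of split multiplicative reduction are $11$ and $13$. Thus
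\[
S(E_2)=\{11,13\},\qquad m(E_2)=2,
\]
and the global root number is again $-1$.

The points $(-208,832)$ and $(176,26048)$ lie on $E_2$. Their images under $\kappa$ are
\[
4^3\cdot13\cdot\frac{1+\sqrt{53}}{2}\qquad\textrm{and}\qquad4^3\cdot11\cdot\frac{37+5\sqrt{53}}{2}.
\]
The last factors have norms $-13$ and $11$. The valuations above $13$ and $11$ therefore show that the two images are independent, so $E_2(\Q)$ has rank at least two.

\subsection{Proof of Corollary~\ref{cor:D}}

By the $p$-parity theorem \cite{DD}, both curves have odd $3^\infty$-Selmer corank over $\Q$. This corank is therefore at least $3=m(E_i)+1$, and both curves are extremal of type $53$. Corollary~\ref{cor:C}(i) applies to $E_1$. For the pair $(E_1,E_2)$ we have
\[
\beta=\frac13\cdot\frac59=\frac5{27},\qquad\frac{1-3\beta}{2}=\frac29.
\]
The assertions about the conjectures now follow from Theorems~\ref{thm:A} and \ref{thm:B}. Since $E_1$ has a good field, Theorem~\ref{thm:A} also shows that its corank is exactly three.

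For $E_2$ we bound the corank by descent through the isogeny with kernel $\F_3(\phi)$ and its dual, with kernel $\F_3(\psi)$. The corank is at most the sum of the dimensions of the two isogeny Selmer groups. Their classes are unramified outside $\{3,11,13\}$, because the Tamagawa numbers of both curves at the other bad primes are prime to $3$. In the notation of Lemma~\ref{lem:class}, we have $H(\phi)=0$, and the Greenberg--Wiles formula gives $\dim H(\psi)=1$. Allowing ramification at $11$ adds at most one dimension for $\psi$ and none for $\phi$, since $11\equiv2\pmod3$. Allowing it at $13$ adds at most one dimension for each character. So the corank is at most four. Being odd, it is three. \qed

\begin{rem}
For a field that is good for $E_i$, we have $r^+=3$ and $r^-\in\{0,2\}$. If $r^-=0$, the first height pairing vanishes identically. Conjecture~\ref{conj:MBD}(i) then says that the second derived height has the largest possible rank, namely two. The recent preprint \cite{OAI} states that a density one set of quadratic twists of any elliptic curve over $\Q$ has analytic rank at most one. Granting this, $r^-=0$ for all but a density zero subset of the fields in the last assertion of Corollary~\ref{cor:D}. No other statement in this paper depends on \cite{OAI}.
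\end{rem}

\end{document}
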